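\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Roman{theorem}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\def\bbA{\mathbb A}\def\bbH{\mathbb H}\def\bbL{\mathbb L}\def\bbR{\mathbb R}
\def\bbT{\mathbb T}\def\bbZ{\mathbb Z}\def\E{\mathbb E}
\def\ba{\mathbf a}\def\bb{\mathbf b}\def\be{\mathbf e}\def\bfm{\mathbf m}
\def\cF{\mathcal F}\def\cE{\mathcal E}\def\ff{\mathfrak f}
\def\eps{\varepsilon}\def\gam{\gamma}\def\om{\omega}\def\Lam{\Lambda}
\def\Vol{\mathrm{Vol}}\def\hex{\tfrac{\sqrt3}{2}}

\title{\bf First-order phase transitions in the high-density\\ hard-core model on planar lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that identical hard Euclidean disks with centers on a planar lattice can undergo first-order phase transitions in the thermodynamic sense: the particle density jumps as a function of the fugacity. For every $r$, every sufficiently elongated lattice admits an interval of disk diameters with at least $r$ jumps. There are also arbitrarily fine gratings of parallel lines on which continuously moving disks have at least $r$ jumps. The competing phases are triangular solids whose orientations correspond to the decompositions $n=x^2+xy+y^2$ of a L\"oschian number. We determine which orientation dominates and find the critical fugacities asymptotically.

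These phases have positive entropy and soft elastic modes, so they are not dilute perturbations of ground states. The Peierls bound is obtained by gluing pieces of different samples through a slowly strained layer, with no cluster expansion and no reflection positivity.
\end{abstract}

\section{A summary of results}

\subsection{Introduction}
The hard-core (H-C) model on a planar lattice is a random packing of disks of diameter $D$ centered at lattice sites, with weight $u$ per disk. Mazel, Stuhl and Suhov \cite{MSS1,MSS2} analyzed it for large $u$ on the triangular, honeycomb and square lattices $\bbA_2$, $\bbH_2$, $\bbZ^2$. On $\bbA_2$ the periodic ground states form classes indexed by the solutions of $D^2=x^2+xy+y^2$, and the pure phases come from the \emph{dominant} classes. For the values with several classes, \cite{MSS1} finds the dominant one in a few examples and conjectures that it is always unique. General non-sliding shapes are treated in \cite{JL,HJ}, and a sliding shape in \cite{HP}.

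These results give several pure phases at every large $u$. They do not describe a passage from one phase to another, and they yield no singularity of the pressure. The exact solution \cite{Ba} for $D^2=3$ on $\bbA_2$ does yield one, but there the density is continuous. Simulations show a density jump for disks in $\bbR^2$ \cite{BK}, and successive transitions for larger disks on a lattice \cite{NR}. Rigorous results on related systems use attractive or many-body forces \cite{LMP,DR}, special interlocking shapes \cite{BLRW}, or non-amenable spaces \cite{BMP,DST}. In \cite{Ga}, order is proved for disks with a prescribed neighbor graph. To our knowledge, a density jump has not been proved for identical hard disks on any lattice in the Euclidean plane.

We prove that such jumps occur. Call the \emph{elongation} of a lattice its covolume divided by the squared length of its shortest vector. Lattice shapes of bounded elongation form a compact set.

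\begin{description}
\item[{\rm(i)}] For every $r$, on every lattice of large enough elongation there is an interval of diameters for which the density has at least $r$ jumps. See Theorem \ref{T3}.
\item[{\rm(ii)}] In a range of fugacities we determine, up to a small error, the orientation and the equation of state of every periodic phase. The dominant class maximizes an explicit function. See Theorem \ref{T1}.
\item[{\rm(iii)}] The dominant class changes with the fugacity, and each change of the maximizer produces a density jump. See Theorem \ref{T2}.
\item[{\rm(iv)}] The jumps persist when the centers move continuously along equally spaced lines, which can be arbitrarily close to each other compared with $D$.
\end{description}

These are transitions between solids. We do not prove a fluid--solid transition, and the results do not cover round disks on $\bbA_2$, $\bbH_2$, $\bbZ^2$ or $\bbR^2$; cf. Section \ref{S7}.

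\subsection{The competing phases}
An elongated lattice consists of densely filled parallel lines, which we take to be vertical. For special line spacings, the closest triangular packing fits on the lines in several orientations. These are indexed by the same decompositions as in \cite{MSS1}. If the spacing is reduced slightly, each packing must expand along the lines. The orientation that expands least turns out to have the least vibrational entropy. Thus density and entropy favor different classes, and the winner depends on the pressure. Phases that are locked across the lines and free along them are known in physics as locked floating solids \cite{RFN}.

At high pressure the vibrations become a uniformly random monotone function on $\bbZ^2$. This is the bead model of Boutillier \cite{Bo}. We use the formula for its surface tension proved by Johnston and Prochno \cite{JP}.

\subsection{The method}
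An asymptotic formula for the pressure shows only that the density changes rapidly. To get a jump we must exclude states made of large domains of different phases. The free energy of such a domain is then needed with an error proportional to its perimeter, whereas we know its bulk value only approximately.

We bound the weight of a domain by completing it to a state of the whole plane, using an independent sample of the best state of the same type. The two are joined through a layer that absorbs their mismatch elastically. This costs much less than an interface between different types, and the unknown bulk terms cancel exactly.

The language of templates and correctness follows \cite{MSS1,Za}, and the use of a coarse-grained free energy follows \cite{LMP}. The passage from a forbidden range of densities to a jump is the argument of \cite{KS}. Interpolation through strained layers is familiar from gradient models; see \cite{KL}.

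\section{Formal preliminaries and basic facts}

\subsection{The H-C model on a lattice}
We scale the diameter to $1$. After a rotation, any planar lattice has the form
\[
\bbL=\bbZ\,(h,\varsigma)+\bbZ\,(0,\lambda),\qquad h,\lambda>0,
\]
where $(0,\lambda)$ is a shortest vector. Its elongation is $h/\lambda$. All estimates are uniform in $\varsigma$.

An \emph{admissible configuration} (AC) is a set $\om\subset\bbL$ with mutual distances at least $1$. We write $|U|$ for area and $\sharp$ for cardinality. Put $z=u/\lambda$. The pressure is
\[
P(z)=\lim_{\Lam\nearrow\bbR^2}\frac1{|\Lam|}\log\sum_{\om\subset\Lam}u^{\sharp\om}.
\]
It is convex in $\log z$. Its one-sided derivatives in $\log z$ are denoted by $\rho_-\le\rho_+$. A \emph{first-order transition} is a point where $\rho_-<\rho_+$.

The value $\lambda=0$ will denote the \emph{grating} $h\bbZ\times\bbR$. There the partition function is $\sum_jz^j/j!$ times the volume of admissible $j$-tuples, computed with length measure on the lines. Until Section \ref{S62} the proofs assume $\lambda>0$.

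For a random AC $\om$ and a bounded region $U$, set
\[
\cF(\om;U)=\mathrm H(\om\cap U)+\E\,\sharp(\om\cap U)\log u,
\]
where $\mathrm H$ is the Shannon entropy. This is subadditive in $U$. We often use the Gibbs inequality $\mathrm H(\xi)+\E g(\xi)\le\log\sum e^{g}$, which is an equality for the law proportional to $e^g$.

For a law $\nu$ invariant under a finite-index sub-lattice, let $\ff(\nu)=\lim\cF(\nu;\Lam)/|\Lam|$. We recall the standard facts \cite[Chapters 3, 4]{Ru}. The functional $\ff$ is affine and upper semi-continuous. We have $\cF(\nu;\Lam)\ge\ff(\nu)|\Lam|$ for every parallelogram made of periods. Also $\ff(\nu)\le P$, with equality exactly for Gibbs measures. Each of $\rho_\pm$ is the density of an ergodic Gibbs measure.

\subsection{Commensurate crystals}
Fix a L\"oschian number $n=x^2+xy+y^2$ which is not three times a square. Put
\[
h_0=\frac{\sqrt3}{2\sqrt n},\qquad h=(1-\delta)h_0,\qquad \delta\ge0 .
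\]
For $0\le\theta<\pi/3$, write $\theta'=\pi/3-\theta$. Let $\bbT_\theta$ be the unit triangular lattice spanned by $(\cos\theta,\sin\theta)$ and $(-\cos\theta',\sin\theta')$. Define
\[
\Theta=\{\theta:\ \bbT_\theta\subset h_0\bbZ\times\bbR\}.
\]
Since $\cos^2\theta-\cos\theta\cos\theta'+\cos^2\theta'=3/4$, the set $\Theta$ is finite and $0\notin\Theta$. The \emph{classes} $\{\theta,\theta'\}$ correspond to the integer solutions $x>y\ge0$ of $n=x^2+xy+y^2$, through
\begin{equation}\label{ang}
\cos\theta=(x+y)h_0,\qquad\cos\theta'=xh_0,\qquad\theta=\frac\pi6-\arg(x+ye^{i\pi/3}).
\end{equation}

For $\theta\in\Theta$, let $\ba,\bb$ be the unit vectors with positive ordinates and with abscissas $(1-\delta)\cos\theta$ and $-(1-\delta)\cos\theta'$. They make an angle of at most $2\pi/3$, so $|\ba+\bb|\ge1$.

Let $\be=(0,1)$, and let $p$ be a large parameter, which will approximate the pressure. For $\gam\in[0,\infty)^2$, let $\bbT_\theta(\gam)$ be the lattice spanned by $\ba+\gam_1\be/p$ and $\bb+\gam_2\be/p$. Expanding the determinant gives
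\begin{equation}\label{cov}
\operatorname{covol}\bbT_\theta(\gam)=\hex+\delta f(\theta)+(1-\delta)\frac{\alpha\cdot\gam}p+O(\delta^2),
\end{equation}
where
\[
f(\theta)=\frac{\sqrt3}{4\sin\theta\sin\theta'},\qquad\alpha=(\cos\theta',\cos\theta).
\]

Next, for $\gam\in(0,\infty)^2$ put
\[
s(\gam)=1+\log\Big(\frac{\gam_1+\gam_2}{\pi}\sin\frac{\pi\gam_1}{\gam_1+\gam_2}\Big).
\]
Maximizing first along rays, we find
\begin{equation}\label{psi}
\psi(\theta):=\max_\gam\,[s(\gam)-\alpha\cdot\gam]
=\max_{0<t<1}\log\frac{\sin\pi t}{\pi\,(t\cos\theta'+(1-t)\cos\theta)}.
\end{equation}
The maximizer $\gam^*=\gam^*(\theta)$ satisfies $\alpha\cdot\gam^*=1$. It is unique because $\sin\pi t$ is strictly concave. Both $f$ and $\psi$ depend only on the class of $\theta$.

Finally, define
\begin{equation}\label{zp}
\Psi(\kappa)=\max_{\theta\in\Theta}\,[\psi(\theta)-\kappa f(\theta)],\qquad
\log z(p)=\hex p+\log p-\Psi(\delta p).
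\end{equation}
The function $\Psi$ is convex, decreasing and piecewise linear. The function $z(p)$ is increasing.

\subsection{Monotone surfaces}
Orient the edges of $\bbZ^2$ in the positive directions and let $B_k=\{0,\dots,k-1\}^2$. For a non-negative field $\gam=(\gam_e)$ on the edges of $B_k$, consider the polytope of functions $v$ which vanish on the boundary sites and satisfy $\gam_e+\nabla_ev\ge0$. Let $\Vol_k(\gam)$ be its volume. Put $\bar\gam_j=k^{-2}\sum\gam_e$, summing over the edges of direction $j$.

A vector in $(0,\infty)^2$ is regarded as a constant field. For such fields, the surface tension formula of \cite{JP} states that
\begin{equation}\label{JP}
\lim_{k\to\infty}k^{-2}\log\Vol_k(\gam)=s(\gam).
\end{equation}
(It is first established there on right triangles. Either shape can be filled by small copies of the other, as in the proof below.) By monotonicity in $\gam$, the convergence is locally uniform.

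We need a free-boundary, discrete form of \eqref{JP}. Its proof uses log-concavity, as does \cite{JP}. A \emph{box} is a translate of $B_k$ by an element of $k\bbZ^2$.

\begin{lemma}\label{Lsurf}
Let $k\to\infty$, $\beta\to0$, $p\ge1$ and $\log p=o(k)$. Attach a coset $C_i$ of $\beta\bbZ$ to each $i\in\bbZ^2$.

{\rm(i)} Let $\Phi$ have a bounded Lipschitz constant. Sum over the functions $Y$ on $B_k$ with $Y_0$ fixed, $Y_i\in C_i$ and $0\le\nabla_eY\le p$. Then
\[
\sum_Y\beta^{k^2-1}e^{-k^2\Phi(\overline{\nabla Y})}\le\exp\big(k^2[\sup(s-\Phi)+o(1)]\big).
\]

{\rm(ii)} Let $\gam$ lie in a fixed compact subset of $(0,\infty)^2$. Let $G\subset\bbZ^2$ be finite, with inner boundary $\partial G$. Count the functions $v$ which vanish off $G$, satisfy $v_i\in C_i$ and $|v_i|\le Ck$ on $G$, and obey $\gam_e+\nabla_ev\ge0$ on all edges of $\bbZ^2$. Their number is at least
\[
\beta^{-\sharp G}\exp\big(\sharp G\,[s(\gam)-o(1)]-k^3\,\sharp\partial G\big).
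\]
\end{lemma}

\begin{proof}
We first show that every non-negative field satisfies
\begin{equation}\label{BM}
\Vol_k(\gam)\le k^{4k}\exp\big(k^2s(\bar\gam+(1/k,1/k))\big).
\end{equation}
Extend $\gam$ periodically, with value $0$ between boxes, and add $1/k$ on every edge. Consider any translate of this field on a much larger square $B_N$. In the interior of each complete box, choose $v$ from the original polytope. At every other interior site of $B_N$, choose $v\in[0,1/k]$. All constraints hold, so the log-volume is at least
\[
(N/k)^2\big(\log\Vol_k(\gam)-4k\log k\big)-O(N).
\]
By the Brunn--Minkowski inequality, $\log\Vol_N$ is concave in the field. The average of the $k^2$ translates is the constant field $\bar\gam+(1/k,1/k)$. Letting $N\to\infty$ in \eqref{JP} gives \eqref{BM}.

(i) For $i\ne0$, replace $Y_i$ by $Y_i+\beta(i_1+i_2)+t_i$ with $t_i\in[0,\beta)$. This produces disjoint cubes of monotone functions and changes $\overline{\nabla Y}$ by $O(\beta)$. The mean gradient depends only on the boundary values. Integrate over the interior values using \eqref{BM}. The boundary values range over a set of volume at most $(4kp)^{4k}=e^{o(k^2)}$.

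(ii) In the interior of each box contained in $G$, choose $v$ from the polytope of the constant field $\gam-(\beta+1/k)(1,1)$. At the other sites of $G$, choose $v\in[0,1/k]$. At most $k^2\sharp\partial G$ sites of $G$ lie outside the complete boxes. By \eqref{JP}, the volume obtained is at least the exponential in the statement. All constraints hold with slack $\beta$, so we may round each $v_i$ down to $C_i$. Each rounded function comes from a set of volume at most $\beta^{\sharp G}$.
\end{proof}

\section{Main theorems}

\subsection{The periodic phases}

\begin{theorem}\label{T1}
Fix $n$ as above, $\bar\kappa<\infty$ and $\epsilon>0$. There is $\epsilon_0>0$ with the following property. Let
\[
p\ge1/\epsilon_0,\qquad0<p\lambda\le\epsilon_0,\qquad0\le\delta p\le\bar\kappa,\qquad z=z(p).
\]
Then $|P(z)-p|\le\epsilon$. Moreover, under any periodic Gibbs measure, almost every configuration has an angle $\theta\in\Theta$ such that:
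\begin{description}
\item[{\rm(i)}] $\psi(\theta)-\delta pf(\theta)\ge\Psi(\delta p)-\epsilon$;
\item[{\rm(ii)}] apart from a proportion at most $\epsilon$, each particle $x$ has a particle within distance $\epsilon$ of each of its six nearest neighbors in $x+\bbT_\theta$;
\item[{\rm(iii)}] the density $\rho$ of the configuration satisfies
$\big|1/\rho-\hex-\delta f(\theta)-1/p\big|\le\epsilon/p$.
\end{description}
\end{theorem}

\subsection{Density jumps}

\begin{theorem}\label{T2}
Let $\kappa_c>0$ be a corner of $\Psi$. Let $f_1>f_2$ be the two largest values of $f$ among the angles attaining $\Psi(\kappa_c)$. For every $\epsilon>0$ there is $\delta_0>0$ such that, whenever $0<\delta\le\delta_0$ and $0\le\lambda\le\delta_0\delta$, there is a point $z_c$ with
\[
\Big|\delta\log z_c-\hex\kappa_c\Big|\le\epsilon,\qquad
\frac1{\rho_-(z_c)}-\frac1{\rho_+(z_c)}\ge(f_1-f_2-\epsilon)\,\delta .
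\]
A corner $\kappa_c>0$ exists whenever $\Theta$ contains at least two classes.
\end{theorem}

\begin{theorem}\label{T3}
For every $r$ there is $R$ such that every planar lattice of elongation at least $R$ admits an interval of diameters for which the H-C model has at least $r$ first-order transitions. There are also intervals of arbitrarily small spacings $h$ for which disks of diameter $1$ on the grating $h\bbZ\times\bbR$ have at least $r$ first-order transitions.
\end{theorem}

\begin{remark}
The first example is $n=49$, with classes $(7,0)$ and $(5,3)$. Here $f=\sqrt3$ and $f=49\sqrt3/22$, respectively, and $\kappa_c\approx0.040$. Class $(5,3)$ dominates below the transition and class $(7,0)$ above it.
\end{remark}

\begin{remark}
For $\delta=0$ and small $\epsilon$, Theorem \ref{T1} and Lemma \ref{Lmono} give a unique dominant class for each $n$ considered here. It is the one with the smallest ratio $(x-y)/(x+y)$. This is an analog, in our regime, of the uniqueness conjectured in \cite{MSS1}.
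\end{remark}

\begin{remark}
By a linear change of variables, Theorem \ref{T3} also gives arbitrarily many density jumps for translates of a suitable ellipse on $\bbA_2$ or $\bbZ^2$.
\end{remark}

\section{The local free energy via V-cells}\label{S4}

In Sections \ref{S4}, \ref{S5} and \ref{S61} we fix $n$ and consider a sequence of models with
\begin{equation}\label{seq}
p\to\infty,\qquad\beta:=p\lambda\to0,\qquad\delta p\to\kappa\in[0,\infty),\qquad z=z(p).
\end{equation}
All assertions hold far enough along the sequence. Positive constants $C,c$ depend only on $n$ and $\kappa$. The terms $o(1)$ are uniform in configurations and regions. Their rates may depend on the auxiliary parameters $\eps,\tau,K,M$ introduced below.

Let $\Theta_*$ be the set of angles attaining $\Psi(\kappa)$. By \eqref{zp},
\begin{equation}\label{wt}
u\,e^{-\sqrt3p/2}=\beta e^{-\Psi(\kappa)+o(1)}.
\end{equation}

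\subsection{V-cells and the excess area}
For $x\in\om$, let $V(x)$ be the part of its Voronoi cell within distance $1$ of $x$. A Voronoi cell has area at least $\sqrt3/2$, with equality only for the regular hexagon of inradius $1/2$ \cite{FT,Hs}. The same holds for $V(x)$. Indeed, if the truncation matters, then $V(x)$ contains the convex hull of the disk and of a point at distance $1$, which has area $\pi/6+\sqrt3/4>\sqrt3/2$.

Define the measures
\[
A(U)=\sum_{x\in\om\cap U}|V(x)|+\Big|U\setminus\bigcup_{x\in\om}V(x)\Big|,\qquad
X(U)=A(U)-\hex\,\sharp(\om\cap U)\ge0 .
\]

Call $x$ \emph{ordinary} if $|V(x)|<\sqrt3/2+c_0$, where $c_0$ is a small constant. By compactness, an ordinary particle has exactly six others within distance $3/2$, and they are close to the vertices of a regular unit hexagon. Their abscissas lie in $h\bbZ$, and $h\to h_0$. Hence, for a unique $\theta\in\Theta$, they are obtained from
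\[
x\pm\ba,\qquad x\pm\bb,\qquad x\pm(\ba+\bb)
\]
by \emph{vertical} displacements. These tend to zero with $|V(x)|-\sqrt3/2$ and $\delta$.

The abscissas of $\ba,\bb$ generate a group $d_\theta h\bbZ$. The \emph{type} $q$ of an ordinary particle consists of $\theta$ and of its abscissa modulo $d_\theta h$. There are at most $C$ types. Neighboring ordinary particles share a bond, so they have the same type when $c_0$ is small.

The \emph{gap} $\gam_e$ of a bond $e$ is defined by writing the bond as $\ba$, $\bb$ or $\ba+\bb$, plus $\gam_e\be/p$. Admissibility makes the $\ba$- and $\bb$-gaps non-negative. We always express the gap from $x$ to its neighbor in direction $\ba+\bb$ as an $\ba$-gap followed by a $\bb$-gap.

Moving one neighbor radially by $t$ adds $t/(2\sqrt3)$ to the area of the hexagon, to first order. Tangential motions contribute only at second order. Therefore, for ordinary $x$,
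\begin{equation}\label{Vx}
p\big(|V(x)|-\hex\big)=\kappa f(\theta)+G_x+O(G_x^2/p)+o(1).
\end{equation}
Here $G_x$ is the sum of the six gaps at $x$ with weights
\[
\frac{\sin\theta}{2\sqrt3},\qquad\frac{\sin\theta'}{2\sqrt3},\qquad\frac{\sin\theta+\sin\theta'}{2\sqrt3}
\]
for the three directions. The constant term is read off from \eqref{cov}. For small $c_0$, \eqref{Vx} gives $G_x\le Cp(|V(x)|-\sqrt3/2)+C$.

When the $G_x$ are summed, an $\ba$-gap receives the total weight $(2\sin\theta+\sin\theta')/\sqrt3=\alpha_1$. Likewise, a $\bb$-gap receives $\alpha_2$.

\subsection{Plaquettes}
Choose $0<t_0<\min_\Theta\tan\theta$ so that no non-zero vector of any $\bbT_\theta$, $\theta\in\Theta$, has slope $\pm t_0$. Then $\ba$, $\bb$ and $\ba+\bb$ all cross the lines of slope $\pm t_0$ upwards.

Put $\ell=\lfloor p^{1/4}\rfloor$ and $k=\lfloor\sqrt\ell\rfloor$. Choose vectors $\ell(1,\pm t_0)+O(1)$ in $\bbL$ whose abscissas are multiples of every $d_\theta h$. They generate a partition of the plane into half-open parallelograms, called \emph{plaquettes}. Shifts by these vectors preserve types.

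A plaquette $Q$ is \emph{heavy} if $pX(Q)>\ell^3$. It is \emph{crystalline} if neither $Q$ nor any of its eight neighbors is heavy. All other plaquettes are \emph{marginal}.

In and near a crystalline plaquette, all particles are ordinary and have a common type, and their V-cells leave no area uncovered. Their gaps sum to $O(\ell^3)=o(p)$. So these particles lie within $o(1)$ of a translate of $\bbT_\theta$, and
\[
N_Q:=\sharp(\om\cap Q)=(2/\sqrt3+o(1))|Q| .
\]
Label them by $\bbZ^2$ along the $\ba$- and $\bb$-bonds, starting from the lexicographically first particle of $Q$. The \emph{boxes of $Q$} are the boxes of labels whose particles lie in $Q$, at distance at least $3$ from its boundary. They contain all but $O(\ell k)$ particles of $Q$.

Let $\bar\gam_B$ be the mean gap vector of a box $B$. Summing \eqref{Vx} gives
\begin{equation}\label{XQ}
pX(Q)=N_Q\big(\kappa f(\theta)+o(1)\big)+(1+o(1))\Big(\sum_Bk^2\alpha\cdot\bar\gam_B+G'(Q)\Big).
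\end{equation}
Here $G'(Q)\ge0$ collects the remaining gap terms. Every $\ba$- or $\bb$-bond which has an endpoint in $Q$ and is not inside a box enters $G'(Q)$ with weight at least $c$. Set
\[
\Delta(Q)=\sum_Bk^2|\bar\gam_B-\gam^*|+G'(Q).
\]
Since $\alpha\cdot\gam^*=1$,
\begin{equation}\label{XD}
\big|pX(Q)-N_Q(\kappa f(\theta)+1)\big|\le C\Delta(Q)+o(\ell^2).
\end{equation}

Given $\eps\in(0,1)$, a crystalline plaquette is \emph{regular} if $\theta\in\Theta_*$ and $\Delta(Q)\le\eps\ell^2$. Otherwise it is \emph{irregular}. Define the \emph{cost}
\[
J(Q)=\begin{cases}pX(Q)/2,&Q\text{ heavy},\\
c_\eps(\ell^2+pX(Q)),&Q\text{ irregular},\\
0,&Q\text{ regular or marginal},\end{cases}
\]
where $c_\eps>0$ is fixed in the next proof. For a finite union $U$ of plaquettes, let $J(U)$ be the total cost and $\operatorname{per}U$ the perimeter.

\begin{lemma}\label{Lup}
For every random AC $\om$ and every finite union $U$ of plaquettes,
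\[
\cF(\om;U)\le\E\,[pA(U)-J(U)]+o(|U|)+o(p)\operatorname{per}U .
\]
\end{lemma}

\begin{proof}
Consider first a crystalline $Q$. Take $\eps'=c\eps$ with $\eps'N_Q\le\eps\ell^2/2$. The maximizer $\gam^*$ is unique and $s$ grows at most logarithmically. So there is $c'\in(0,1/2]$, depending on $\eps$, with
\[
s(\gam)-\alpha\cdot\gam\le\psi(\theta)-2c'(|\gam-\gam^*|-\eps')_+ .
\]
We have
\[
c'\sum_Bk^2(|\bar\gam_B-\gam^*|-\eps')_++G'(Q)/2\ \ge\ c'\big(\Delta(Q)-\eps\ell^2/2\big)_+ .
\]
By \eqref{XD}, for small $c_\eps$ the right side is at least $J(Q)-Cc_\eps\ell^2\mathbf 1(\theta\notin\Theta_*)$. Hence \eqref{XQ} gives $pX(Q)-J(Q)\ge g(\om\cap Q)$, where
\[
g=N_Q(\kappa f(\theta)-o(1))+\sum_Bk^2\Phi(\bar\gam_B)-Cc_\eps\ell^2\mathbf 1(\theta\notin\Theta_*)
\]
and $\Phi(\gam)=(1-o(1))\,\alpha\cdot\gam-c'(|\gam-\gam^*|-\eps')_+$. Note that $\sup(s-\Phi)\le\psi(\theta)+o(1)$.

We now sum $(ue^{-\sqrt3p/2})^{N_Q}e^{-g}$ over the possible crystalline configurations in $Q$. There are $e^{O(\ell)}$ choices of $\theta$, of the label set and of the boxes. Indeed, the position of the first particle, known to within distance $1$, determines all but $O(\ell)$ labels.

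A particle placed freely in $Q$ contributes a factor at most $Cp\ell^2$, by \eqref{wt}. We place freely one corner of each box and all particles outside the boxes. This contributes $\exp O(\ell^{3/2}\log p)=e^{o(\ell^2)}$. The other particles are summed by Lemma \ref{Lsurf}(i). The total is at most
\[
\max_\theta\exp\Big(\tfrac2{\sqrt3}|Q|\,[\psi(\theta)-\kappa f(\theta)-\Psi(\kappa)]
+Cc_\eps\ell^2\mathbf 1(\theta\notin\Theta_*)+o(\ell^2)\Big)\le e^{o(\ell^2)},
\]
after decreasing $c_\eps$ if necessary.

For marginal and heavy plaquettes, $pX-J$ is at least $g=0$ and $g=\ell^3/2$, respectively. Placing all particles freely bounds the corresponding sums by $\exp(C\ell^2\log p)$ and $\exp(C\ell^2\log p-\ell^3/2)$.

Condition on which plaquettes of $U$ are crystalline, marginal or heavy. This costs entropy at most $\log3$ per plaquette. Apply the Gibbs inequality to the product of the above sums. A heavy plaquette in $U$ pays for itself and for its marginal neighbors. Every remaining marginal plaquette touches $\partial U$, and together these contribute at most $C\ell\log p\cdot\operatorname{per}U$.
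\end{proof}

To compare $A(U)$ with $|U|$, we use Weyl's equidistribution theorem in the following form. Let $I$ be a segment whose length tends to infinity and whose slope tends to $\pm t_0$. Suppose that in every ball of fixed radius centered on $I$, a point set is within $o(1)$ of a translate of $\bbT_\theta$. Let $d(x)$ be the signed distance to the line of $I$. Then, for compactly supported Riemann integrable $\chi$,
\begin{equation}\label{Weyl}
\sum_x\chi(d(x))=\operatorname{length}(I)\,\Big(\frac2{\sqrt3}\int\chi+o(1)\Big),
\end{equation}
summing over the points that project to $I$. To see this, cut $I$ into long pieces of fixed length and use the unique ergodicity of the irrational flow on $\bbR^2/\bbT_\theta$.

\begin{lemma}\label{Lflux}
If $j$ non-crystalline plaquettes touch $\partial U$, then
\[
\big|A(U)-|U|\big|\le o(1)\operatorname{per}U+C\ell j .
\]
\end{lemma}

\begin{proof}
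We have $A(U)-|U|=\sum_x\big(\mathbf 1(x\in U)|V(x)|-|V(x)\cap U|\big)$. Only particles within distance $1$ of $\partial U$ contribute, so each plaquette side gives $O(\ell)$.

For a regular hexagon and a half-plane, the summand is an odd function of $d(x)$, by central symmetry. By \eqref{Weyl}, a side of a crystalline plaquette therefore gives $o(\ell)$.
\end{proof}

\begin{lemma}\label{LP}
$P=p+o(1)$.
\end{lemma}

\begin{proof}
For the upper bound, apply Lemma \ref{Lup} to the finite-volume Gibbs law and let the volume grow.

For the lower bound, take $\theta\in\Theta_*$ and $\gam$ near $\gam^*$. Move the points of $\bbT_\theta(\gam)$ with labels in a finite set $G$ by $v_i\be/p$, with $v$ as in Lemma \ref{Lsurf}(ii). Choose the cosets $C_i$ so that the new points lie in $\bbL$. All gaps are non-negative and all displacements are $o(1)$, so we obtain ACs.

Since $s$ is smooth, $s(\gam)\ge\psi(\theta)+\alpha\cdot\gam-C|\gam-\gam^*|^2$. By \eqref{cov} and \eqref{wt}, the total weight of these ACs is at least
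\begin{equation}\label{low}
\exp\Big(\sharp G\,\big[p\operatorname{covol}\bbT_\theta(\gam)-C|\gam-\gam^*|^2-o(1)\big]-k^3\sharp\partial G\Big).
\end{equation}
Take $\gam=\gam^*$ and let $G$ grow.
\end{proof}

\subsection{The order parameter}
The vertical vectors of $\bbT_\theta(\gam^*)$ form a group $H_\theta\bbZ\be$, with $c\le H_\theta\le C$. For a particle $x$ of type $q$, the coset $x+\bbT_\theta(\gam^*)$ is a vertical translate of a fixed coset by some $\phi(x)\in\bbR/H_\theta\bbZ$. We call such cosets \emph{$q$-crystals}. Along an $\ba$- or $\bb$-bond, $\phi$ changes by $(\gam_e-\gam_j^*)/p$, with $j=1$ or $2$.

Divide each plaquette into $\ell\times\ell$ congruent \emph{tiles}. A tile is \emph{clean} if $X<c_0$ on the ball of radius $20$ about its center. Near a clean tile, all particles are ordinary and are joined by short chains of bonds. In particular, adjacent clean tiles have the same type.

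For a clean tile of type $q$, put $\bfm=e^{2\pi i\phi(x)/H_\theta}\mathbf v_q$. Here $x$ is a particle nearest to its center, and the $\mathbf v_q$ are orthonormal vectors indexed by types. For other tiles put $\bfm=0$. Let $\bfm(Q)$ be the average over the tiles of $Q$. If $Q$ is crystalline, then
\begin{equation}\label{mQ}
\bfm(Q)=e^{2\pi i\phi(x)/H_\theta}\mathbf v_q+o(1)\qquad\text{for every }x\in\om\cap Q.
\end{equation}

\begin{lemma}\label{Lvar}
Let $Q,Q'$ share a side, and let $W$ consist of these plaquettes and their neighbors.

{\rm(i)} We always have $|\bfm(Q)-\bfm(Q')|\le C(\ell^2+pX(W))/(p\ell)$.

{\rm(ii)} Given $\eps_1>0$, the following holds for small enough $\eps$. If all plaquettes of $W$ are regular, then $|\bfm(Q)-\bfm(Q')|\le\eps_1\ell/p$.
\end{lemma}

\begin{proof}
(i) The values of $\bfm$ on adjacent tiles differ by at most $C(X(O)+1/p)$, where $O$ is a ball of radius $30$ around them. For two clean tiles this follows from \eqref{Vx}. Otherwise $X(O)\ge c_0$. Sum this bound along the rows of tiles leading from $Q$ to $Q'$.

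(ii) Lift $p\phi$ to a real function $Y$ of the labels in $W$. Its increments are $\gam_e-\gam_j^*$, and their absolute values sum to at most $C\ell^2$. A fixed smooth function $\chi(i/\ell)$ varies by $o(1)$ on each box. Regularity thus gives
\[
\Big|\sum_i\chi(i/\ell)\nabla_jY(i)\Big|\le(C\eps\sup|\chi|+o(1))\,\ell^2,\qquad j=1,2 .
\]
Rescale $W$ to unit size. The functions $Y/\ell$, minus their means, are bounded in $BV$ and so are precompact in $L^1$. As $p\to\infty$ and $\eps\to0$, every limit has zero gradient. Hence the mean oscillation of $\phi$ over $W$ is an arbitrarily small multiple of $\ell/p$. Each particle serves boundedly many tiles, and (ii) follows.
\end{proof}

\section{The Peierls bound}\label{S5}

\subsection{Templates}
The parameters are chosen in the following order:
\begin{itemize}
\item a small $\tau>0$, and $K=\lceil\tau^{-2}\rceil$;
\item $\eps_1=\tau^2/K^3$, and $\eps\le\eps_1$ as in Lemma \ref{Lvar}(ii);
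\item an integer $M\ge\max(K^2,1/\eps,1/(\eps c_\eps))$.
\end{itemize}
Put $w=\ell\lceil Kp/\ell\rceil$ and $L=Mw$. Since $L/p$ stays bounded, $o(L^2)=o(pL)$.

Group the plaquettes into \emph{bricks} of $(w/\ell)\times(w/\ell)$ plaquettes, and the bricks into \emph{templates} of $M\times M$ bricks. A template $T$ is \emph{good} if $J(T)\le\tau pL$. In a good template,
\begin{equation}\label{good}
\sum_{Q\text{ heavy}}X(Q)\le2\tau L,\qquad
\sum_{Q\text{ irregular}}(\ell^2+pX(Q))\le\eps L^2 .
\end{equation}
In particular, the heavy plaquettes form a proportion $o(1)$ of it.

\begin{lemma}\label{Ltype}
Each good template has a type $q$, with angle in $\Theta_*$, such that clean tiles of type $q$ cover all but a proportion $C\tau^2$ of it. Good templates sharing a side have the same type.
\end{lemma}

\begin{proof}
Take a good template, or a union of two adjacent ones, and remove a margin of width $30$. Non-heavy plaquettes carry excess $o(1)$. So, by \eqref{good}, at most $C\tau L$ of the remaining tiles are not clean.

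Partition the tiles by type, with one additional class for those that are not clean. The total relative perimeter is at most $C\tau L$. By the relative isoperimetric inequality, each class or its complement has area at most $C\tau^2L^2$. For small $\tau$, one type therefore covers all but that area. Its angle lies in $\Theta_*$, because most plaquettes are regular by \eqref{good}.
\end{proof}

A template $T$ is \emph{$q$-correct} if all templates of the $5\times5$ array centered at $T$ are good and have type $q$. It is \emph{incorrect} if it is $q$-correct for no $q$. By Lemma \ref{Ltype}, $T$ is incorrect exactly when its array contains a template that is not good.

\begin{lemma}\label{Lcorr}
Let $T$ be $q$-correct. Let $T^+$ be its $5\times5$ array, less a margin of four plaquettes. In $T^+$, a proportion $o(1)$ of the plaquettes are non-crystalline, and a proportion at most $C\tau^2$ are crystalline of a type other than $q$. Moreover,
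\[
\sum|\bfm(Q)-\bfm(Q')|\le C\eps_1L^2/(p\ell),
\]
where the sum runs over pairs in $T^+$ sharing a side.
\end{lemma}

\begin{proof}
The first two claims follow from \eqref{good} and Lemma \ref{Ltype}.

A marginal plaquette has less excess than its heavy neighbor. Hence \eqref{good} and $pL\le\eps L^2$ bound the sum of $\ell^2+pX(Q)$ over the non-regular plaquettes in or next to $T^+$ by $C\eps L^2$. Regular plaquettes have $pX(Q)\le C\ell^2$. Apply Lemma \ref{Lvar}(ii) where possible, and Lemma \ref{Lvar}(i) to the other pairs.
\end{proof}

\subsection{Gluing two samples of the same type}
Let $\Pi$ be a row of $j\le K$ bricks. Let $R^-$ and $R^+$ be the rows of $jw/\ell$ plaquettes running along its lower and upper long sides, outside $\Pi$. For $j=1$, take either pair of opposite sides.

\begin{lemma}\label{Lglue}
Let $q$ have angle $\theta\in\Theta_*$, and let $\bbT^\pm$ be $q$-crystals. Let ACs in $R^\pm$ be given, together with a set $\cE$ of exceptional plaquettes of $R^-\cup R^+$. Suppose that outside $\cE$, every particle of $R^\pm$ is a point of $\bbT^\pm$ displaced vertically by at most $1/K$.

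Consider the ACs in $\Pi$ which keep distance at least $1$ from the given particles, from the plaquettes of $\cE$, and from the two lines bounding the ends of $\Pi$. Their total weight is at least
\[
\exp\big(p|\Pi|-Cp\,(w+\ell\,\sharp\cE)\big).
\]
\end{lemma}

\begin{proof}
Write $\bbT^+=\bbT^-+b\be$ with $0\le b<H_\theta$. Let $t$ be the affine function equal to $0$ on the lower side and $1$ on the upper side. The map
\[
x\mapsto x+\big(2/K+(b-4/K)\,t(x)\big)\be
\]
sends $\bbT^-$ to a translate $\bbT'$ of some $\bbT_\theta(\gam)$, with $|\gam-\gam^*|\le Cp/w\le C/K$. Near the lower side, $\bbT'$ is $\bbT^-$ raised by $2/K+o(1)$. Near the upper side, it is $\bbT^+$ lowered by $2/K+o(1)$.

Keep the points of $\bbT'\cap\Pi$ at vertical distance at least $4/K$ from the long sides, and at distance at least $2$ from $\cE$ and from the end lines. Call their label set $G$. Displace them as in the proof of Lemma \ref{LP}.

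We check compatibility with a non-exceptional particle $y'$ of $R^-$. Let $x'$ be a new particle near it, and let $x,y\in\bbT^-$ be their reference points. Then $x$ is at least $2/K-o(1)$ above the side, while $y$ is at most $1/K$ above it. So $x-y$ crosses the side direction upwards. Also, $x'-y'$ equals $x-y$ plus a multiple of $\be$ between $1/K-o(1)$ and $3/K+o(1)$.

If $x-y$ is a nearest-neighbor vector, it is one of the three upward ones, by the choice of $t_0$. Then $|x'-y'|\ge|x-y|\ge1$. Otherwise $|x-y|\ge\sqrt3-o(1)$, which suffices. The upper side is symmetric.

The proof of Lemma \ref{Lflux}, applied to $\bbT'$, shows that the number of its points in $\Pi$ times its covolume is $|\Pi|+o(jw)$. By \eqref{Weyl}, the strips along the long sides contain at most $Cjw/K\le Cw$ points. Hence
\[
\sharp G\cdot\operatorname{covol}\bbT'\ge|\Pi|-C(w+\ell\,\sharp\cE).
\]
Now use \eqref{low}. The elastic loss is at most $C|\Pi|/K^2\le Cpw$. The remaining errors are $o(pw)$, since $\sharp\partial G\le CKw$ and $k^3=o(p)$.
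\end{proof}

Let $\Lam_N$ be an $N\times N$ array of templates. A term $O(N)$ may depend on the model and on all parameters, but not on $N$ or on subsets of $\Lam_N$. Let $\xi$ be uniformly distributed over the $(L/\ell)^2$ plaquette shifts within one template. Write $\E_\xi$ for the average over $\xi$.

The next lemma is the main step. Its bulk term is the exact pressure.

\begin{lemma}\label{Ldom}
Let $U\subset\Lam_N$ be a union of templates that avoids the two outer rings of templates. Let $\sharp U$ be the number of its templates and $F$ the number of template sides in $\partial U$. Let $\om$ be a random AC such that, surely:
\begin{description}
\item[{\rm(a)}] every template of $U$ with a side in $\partial U$ is $q$-correct;
\item[{\rm(b)}] at most $\frac34\tau^2\sharp U$ templates of $U$ are not $q$-correct.
\end{description}
Then
\begin{gather}
\E_\xi\E\,\big|A(U+\xi)-|U|\big|\le o(L)F,\label{fl}\\
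\E_\xi\cF(\om;U+\xi)\le P|U|+C\tau^2pLF+O(N).\label{dom}
\end{gather}
\end{lemma}

\begin{proof}
By (a) and Lemma \ref{Lcorr}, a given plaquette along $\partial U+\xi$ is non-crystalline for a proportion $o(1)$ of the shifts. Lemma \ref{Lflux} gives \eqref{fl}.

Suppose first that $\tau^2\sharp U\le C_1(F+N)$, with $C_1$ chosen in Step 3. Then $o(|U|)\le o(pL)F+O(N)$. In this case \eqref{dom} follows from \eqref{fl} and Lemmas \ref{Lup} and \ref{LP}. From now on, assume the opposite inequality.

\smallskip\noindent\emph{Step 1: the best state of type $q$.}
Consider the laws invariant under template shifts for which a template is $q$-correct with probability at least $1-\tau^2$. They form a compact set. It is non-empty: in a $q$-crystal rounded vertically to $\bbL$, every plaquette is regular, and we can average its shifts. Let $P_q\le P$ be the maximum of $\ff$ on this set. Let $\zeta$ be a sample from a maximizer, independent of $\om$.

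Let $\hat U$ be the union of $U$ and of all bricks touching it. Put $W_\xi=\Lam_N\setminus(\hat U+\xi)$. Order the plaquettes lexicographically and define
\[
\varphi(Q)=\mathrm H(\zeta\cap Q\mid\zeta\text{ on all earlier plaquettes})+\E\,\sharp(\zeta\cap Q)\log u .
\]
This function is periodic under template shifts, with mean $P_q|Q|$. The chain rule gives $\cF(\zeta;W_\xi)\ge\sum_{Q\subset W_\xi}\varphi(Q)$. Hence
\begin{equation}\label{fill}
\E_\xi\cF(\zeta;W_\xi)\ge P_q\big(|\Lam_N|-|\hat U|\big).
\end{equation}

\smallskip\noindent\emph{Step 2: the layer.}
Along each of the $F$ sides, mark in $\hat U\setminus U$ a total of $\lfloor(M-2)/K\rfloor$ rows of $K$ bricks, avoiding the two end bricks. These rows are disjoint. Each has one long side on $U$ and the other on the complement of $\hat U$. At most $CKF$ single bricks of the layer remain. Shift all these pieces by $\xi$.

Keep $\om$ on $U+\xi$ and $\zeta$ on $W_\xi$. Consider a plaquette row $R^\pm$ along a marked piece, and compute $\bfm$ in the original sample, $\om$ or $\zeta$, to which it belongs. If the total variation of $\bfm$ along the row exceeds $c/K$, declare the whole row exceptional. Otherwise, declare exceptional the plaquettes that are not crystalline of type $q$. By \eqref{mQ}, the remaining particles lie within $1/K$ of one $q$-crystal.

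Suppose that the template of $U$ carrying this side is $q$-correct in the sample concerned. By Lemma \ref{Lcorr}, the average over $\xi$ of the variation along the row is at most
\[
\frac{Kw}\ell\cdot\frac{\ell^2}{L^2}\cdot\frac{C\eps_1L^2}{p\ell}\le CK^2\eps_1 .
\]
So the whole row is exceptional for a proportion at most $CK^3\eps_1=C\tau^2$ of the shifts. The supposition always holds for $\om$, and fails for $\zeta$ with probability at most $\tau^2$. Using Lemma \ref{Lcorr} once more, the expected proportion of exceptional plaquettes is at most $C\tau^2$.

For each remaining single brick, declare both rows exceptional. Given $\om$ and $\zeta$, fill all pieces independently, using the ACs of Lemma \ref{Lglue} with probabilities proportional to their weights. This gives a random AC $\tilde\om_\xi$ in $\Lam_N$. Conditioning reduces entropy, so
\[
\cF(\tilde\om_\xi;\Lam_N)\ge\cF(\om;U+\xi)+\cF(\zeta;W_\xi)+\E\log Z_\xi,
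\]
where $Z_\xi$ is the product of the total weights of the pieces. By Lemma \ref{Lglue},
\begin{equation}\label{layer}
\E_\xi\E\log Z_\xi\ge p|\hat U\setminus U|-CpF\Big(\frac MKw+Kw+\tau^2L\Big)
\ge p|\hat U\setminus U|-C\tau^2pLF .
\end{equation}

\smallskip\noindent\emph{Step 3: comparison.}
Apart from $C(F+N)$ templates near $\partial U\cup\partial\Lam_N$, each template has the same status in $\tilde\om_\xi$ as in $\om$ (inside $U$) or in $\zeta$ (outside $U$). Repeat independent copies of $\tilde\om_\xi$ with period $N+1$ templates, leaving the corridors empty. The expected number of templates per period that are not $q$-correct is at most
\[
\tfrac34\tau^2\sharp U+\tau^2(N^2-\sharp U)+C(F+N)\le\tau^2N^2,
\]
provided $C_1\ge4C$. After averaging over template shifts, this law belongs to the set of Step 1. Therefore
\[
\cF(\tilde\om_\xi;\Lam_N)\le P_q|\Lam_N|+O(N)\qquad\text{for every }\xi .
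\]
Together with \eqref{fill} and \eqref{layer}, this yields
\[
\E_\xi\cF(\om;U+\xi)\le P_q|U|+(P_q-p)|\hat U\setminus U|+C\tau^2pLF+O(N).
\]
Finally, $P_q\le P=p+o(1)$ and $|\hat U\setminus U|\le CwLF$. This proves \eqref{dom}.
\end{proof}

\subsection{Contours}
Let $\om$ be an AC contained in $\Lam_N$. A \emph{contour} is a component of the incorrect templates, where diagonal neighbors count as adjacent. The empty templates outside $\Lam_N$ are not good. So there is one infinite contour $\Gamma_0$, and it contains the two outer rings of $\Lam_N$.

Components of complements are taken with respect to common sides. The \emph{hull} of a finite contour is its union with the finite components of its complement. As usual, the hulls of distinct contours are nested or disjoint. The templates outside the hull that touch the contour are correct and form a connected set. They have a common type, called the \emph{exterior type} of the contour. A contour of $j$ templates has a hull of at most $j^2$ templates.

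We select only the contours whose entropy can be bounded by their size. At each stage, $\Gamma$ is the union of the selected contours, and each template $T$ outside $\Gamma$ has a label $\sigma(T)$. If $T$ lies in the hull of an unselected contour, $\sigma(T)$ is the exterior type of the outermost such contour. Otherwise $T$ is correct, and $\sigma(T)$ is its own type. Put $U_q=\{\sigma=q\}$.

Start with $\Gamma=\Gamma_0$ and repeat the following step as long as possible:
\begin{quote}
Take the first pair $(q,j)$ for which there are more than $\tau^24^{-j}\sharp U_q$ outermost unselected contours of size $j$ and exterior type $q$. Select all these contours.
\end{quote}
The final pair $(\Gamma,\sigma)$ is the \emph{skeleton} of $\om$. Let $\|\Gamma\|$ be the number of templates of $\Gamma$ in $\Lam_N$.

\begin{lemma}\label{Lskel}
Each final set $U_q$ satisfies conditions {\rm(a)} and {\rm(b)} of Lemma \ref{Ldom}, and each side in $\partial U_q$ borders on $\Gamma$. There are at most $(C/\tau^2)^m$ skeletons with $\|\Gamma\|=m$.
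\end{lemma}

\begin{proof}
Only outermost contours are selected, so the hull of an unselected contour never contains a selected one. It follows that $\sigma$ is constant on each component of the complement of $\Gamma$. Also, a template outside $\Gamma$ that shares a side with $\Gamma$ is correct, with type equal to its label. This gives (a) and the claim about sides.

At termination, the hulls of the unselected contours in $U_q$ contain at most
\[
\sum_{j\ge1}j^2\tau^24^{-j}\sharp U_q=\tfrac{20}{27}\tau^2\sharp U_q
\]
templates. This gives (b).

The set $\Gamma_0\cap\Lam_N$ is connected and contains a fixed corner. If it has $m_0$ templates, there are at most $C^{m_0}$ choices for it and for the initial labels.

Suppose a step selects $i$ contours of size $j$. One marked template in each can be chosen in at most
\[
\binom{\sharp U_q}{i}\le(e\,\sharp U_q/i)^i\le(e4^j/\tau^2)^i
\]
ways. Their shapes and the new labels in their hulls have at most $C^{ij}$ choices. Labels outside these hulls do not change. The sequence of triples $(q,j,i)$ has at most $C^m$ choices. Multiplying these bounds proves the lemma.
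\end{proof}

\begin{theorem}[The Peierls bound]\label{T4}
Let $\tau$ be small enough. The total weight $Z(\Gamma,\sigma)$ of the ACs in $\Lam_N$ with a given skeleton satisfies
\[
\log Z(\Gamma,\sigma)\le P|\Lam_N|-\frac{\tau}{50}\,pL\,\|\Gamma\|+O(N).
\]
\end{theorem}

\begin{proof}
Let $\om$ have the law proportional to $u^{\sharp\om}$ on these ACs. Put $m=\|\Gamma\|$ and $S_\xi=\Lam_N\setminus\bigcup_q(U_q+\xi)$. By subadditivity,
\[
\log Z(\Gamma,\sigma)=\cF(\om;\Lam_N)\le\E_\xi\cF(\om;S_\xi)+\sum_q\E_\xi\cF(\om;U_q+\xi).
\]
The sets $U_q$ have at most $4m$ boundary sides in all. By Lemmas \ref{Ldom} and \ref{Lskel}, the last sum is at most
\[
P\sum_q|U_q|+C\tau^2pLm+O(N).
\]

Each template of $\Gamma$ lies in the $5\times5$ array of a template that is not good, and this whole array belongs to $\Gamma$. Hence, for every $\xi$, the set $S_\xi$ contains at least $m/25-O(N)$ templates that are not good. Thus
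\[
J(S_\xi)\ge\tau pLm/25-O(N).
\]
Also, $|S_\xi|\le CL^2m$ and $\operatorname{per}S_\xi\le CL(m+N)$. Since $A(\Lam_N)=|\Lam_N|+O(N)$, the bound \eqref{fl} gives $\E_\xi\E A(S_\xi)\le|S_\xi|+o(L)m+O(N)$. Lemmas \ref{Lup} and \ref{LP} now yield
\[
\E_\xi\cF(\om;S_\xi)\le P|S_\xi|-(\tau/25-o(1))\,pLm+O(N).
\]
Add the two estimates. The constant $C$ does not depend on $\tau$, so we may assume $C\tau^2\le\tau/100$.
\end{proof}

\section{Proof of Theorems I--III}

\subsection{Proof of Theorem \ref{T1}}\label{S61}
If the theorem fails, it fails along a sequence satisfying \eqref{seq}. The assertion on the pressure is Lemma \ref{LP}. By averaging over translations and decomposing, it is enough to treat a Gibbs measure $\nu$ that is invariant and ergodic under template shifts.

Since $pL\to\infty$, Theorem \ref{T4} and Lemma \ref{Lskel} give
\[
\sum_{\om\subset\Lam_N}u^{\sharp\om}e^{\|\Gamma(\om)\|}\le e^{P|\Lam_N|+O(N)}.
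\]
On the other hand, $\cF(\nu;\Lam_N)\ge P|\Lam_N|$. By the Gibbs inequality,
\begin{equation}\label{ON}
\E_\nu\|\Gamma(\om\cap\Lam_N)\|=O(N).
\end{equation}

Fix $j$, let $N$ be a multiple of $j$, and divide $\Lam_N$ into $j\times j$ arrays of templates. By \eqref{ON}, the expected proportion of arrays that meet $\Gamma$ tends to zero as $N\to\infty$. On each other array, $\sigma$ is constant. By Lemma \ref{Lskel}, at most $\tau^2N^2$ templates outside $\Gamma$ fail to be correct for their label. Restricting $\om$ to $\Lam_N$ changes the status of only $O(N)$ templates. It follows that
\[
\E_\nu\min_q\big(\text{proportion of templates of $\Lam_j$ that are not $q$-correct}\big)\le\tau^2 .
\]
Let $j\to\infty$. By the ergodic theorem, there is a single type $q$ such that a template is $q$-correct with probability at least $1-\tau^2$. Its angle $\theta$ lies in $\Theta_*$, which gives (i). By Lemma \ref{Lcorr}, all but a proportion $C\tau^2$ of the plaquettes are crystalline of type $q$. This gives (ii) for small $\tau$.

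Apply Lemma \ref{Lup} to $\nu$ on $\Lam_N$ and let $N\to\infty$. The mean cost per unit area is at most $p-P+o(1)=o(1)$. So the heavy and irregular plaquettes contribute $o(1)$ to the area fraction and to the mean of $pX$ per unit area. The same then holds for the marginal ones.

The mean of $X$ per unit area is $1-\sqrt3\rho/2$. Applying \eqref{XD} to the regular plaquettes, and using $\eps\le\tau^2$, we obtain
\[
\Big|p\big(1-\hex\rho\big)-\tfrac2{\sqrt3}\big(\kappa f(\theta)+1\big)\Big|\le C\tau^2 .
\]
In particular, $\rho\to2/\sqrt3$. Dividing by $\rho$ gives (iii) for small $\tau$. This contradicts the choice of the sequence.\qed

\subsection{Proof of Theorem \ref{T2}}\label{S62}

\begin{lemma}\label{Lmono}
Both $f$ and $\psi$ are continuous and strictly decreasing on $(0,\pi/6]$. As $\theta\to0$, $f$ tends to infinity and $\psi$ stays bounded.
\end{lemma}

\begin{proof}
Put $\vartheta=\pi/6-\theta$. Then $f=\sqrt3/(2\cos2\vartheta-1)$. Substituting $t=1/2+v$ in \eqref{psi} gives
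\[
\psi=\max_{0\le v<1/2}\log\frac{\cos\pi v}{\pi\big(\hex\cos\vartheta-v\sin\vartheta\big)} .
\]
The denominator is strictly decreasing in $\vartheta\in[0,\pi/6]$ and is bounded away from zero.
\end{proof}

Thus the class with the smallest $\theta$ attains $\Psi(\kappa)$ for small $\kappa$, and the class closest to $\pi/6$ attains it for large $\kappa$. If there are two classes, $\Psi$ has a corner.

Let $\kappa_c$ be a corner, and let $\mathcal V$ be the set of values of $f$ on the angles attaining $\Psi(\kappa_c)$. Choose a short interval $I=[\kappa_1,\kappa_2]\subset(0,\infty)$ around $\kappa_c$ on which no other angle is optimal. At $\kappa_1$ only the class with $f=f_1$ is optimal, and at $\kappa_2$ this class is not optimal.

First let $\lambda>0$. For $\kappa\in I$, put $p=\kappa/\delta$ and
\[
e_\pm(\kappa)=\frac1\delta\Big(\frac1{\rho_\pm(z(p))}-\hex\Big)-\frac1\kappa .
\]
The function $e_+$ is right-continuous, with left limits $e_-$.

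Surround the points of $\mathcal V$ by disjoint closed intervals of radius at most $\epsilon/2$. For small $\delta_0$, Theorem \ref{T1} applies throughout $I$ with any prescribed accuracy. It shows that $e_\pm$ take values in these intervals. It also shows that $e_+(\kappa_1)$ lies in the interval around $f_1$, while $e_+(\kappa_2)$ does not.

Let $\kappa'$ be the infimum of the points of $I$ at which $e_+$ is outside the interval around $f_1$. By right-continuity, $\kappa'>\kappa_1$ and $e_+(\kappa')\le f_2+\epsilon/2$. On the other hand, $e_-(\kappa')\ge f_1-\epsilon/2$. So $z_c=z(\kappa'/\delta)$ has the required jump. By \eqref{zp},
\[
\delta\log z_c=\hex\kappa'+O(\delta\log(1/\delta)),
\]
which gives its location if $I$ is short enough.

For the grating, fix $\delta$, take $\varsigma=0$ and let $\lambda\to0$. At fixed $z$, the partition functions in a fixed rectangle converge as Riemann sums. Placing squares side by side, with or without corridors of width $1$, shows that the pressure differs from its finite-volume value by $O(1/\text{side length})$, uniformly in $\lambda\le1$. So the pressures converge.

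The points $z_c(\lambda)$ stay in a compact subset of $(0,\infty)$; let $z_c$ be a limit point. For convex functions, limits of subgradients at $\log z_c(\lambda)$ are subgradients of the limit at $\log z_c$. Both inequalities of the theorem therefore pass to the limit.\qed

\subsection{Proof of Theorem \ref{T3}}
By Lemma \ref{Lmono}, for $\kappa>0$ the maximizers of $\psi-\kappa f$ over the whole interval $(0,\pi/6]$ form a non-empty compact set. These sets tend to $0$ as $\kappa\to0$. Choose $r+1$ values of $\kappa$ for which they are pairwise disjoint. If $\Theta$ is dense enough, the maximizers over $\Theta$ at these values belong to different classes. Then $\Psi$ has at least $r+1$ slopes on $(0,\infty)$, and so at least $r$ corners.

Take $n=7^m$. The Eisenstein prime $\varpi=2+e^{i\pi/3}$ has norm $7$. The ratio $\varpi/\bar\varpi$ is not an algebraic integer, so it is not a root of unity. Hence the arguments of $\varpi^j\bar\varpi^{\,m-j}$, $0\le j\le m$, become arbitrarily dense as $m\to\infty$. By \eqref{ang}, so does $\Theta$. Moreover, $h_0\to0$.

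Apply Theorem \ref{T2} to $r$ corners. Take $\epsilon$ small enough to make the jumps positive and their locations distinct, and take a common $\delta_0$. Every $\delta\in[\delta_0/2,\delta_0]$ then gives $r$ transitions, provided $0\le\lambda\le\delta_0^2/2$. This proves the assertion on gratings.

For a lattice of elongation at least $R=2/\delta_0^2$, choose $D$ so that the line spacing is $(1-\delta)h_0D$. After scaling $D$ to $1$, we have $\lambda\le h/R\le\delta_0^2/2$. As $\delta$ varies, $D$ runs through an interval.\qed

\section{A brief note on $\bbA_2$, $\bbH_2$ and $\bbZ^2$}\label{S7}
The proof uses the two scales of an elongated lattice in different ways. The fine scale makes the vibrations nearly continuous, so that their entropy is smooth and explicit. The coarse scale allows only finitely many local orientations, so that any change of orientation creates excess area.

For a large disk on $\bbA_2$, $\bbH_2$ or $\bbZ^2$ both scales are fine, and the orientation can drift gradually. Lemmas \ref{Ltype} and \ref{Lglue} then give no uniform control. Whether the density jumps on these three lattices remains open.

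\end{document}
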